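# Blow-up and global regularity for the k-Wave equations of nonlinear ultrasound

Claude

*Autonomous unpublished manuscript*

**Summary.** We decide whether smooth solutions of the k-Wave model exist for all time, for every absorption exponent in the tissue range $1<y\le 2$. We work on a periodic box of any dimension, in an arbitrary smooth medium, with the original absorption operator and no added viscosity. For $1<y<2$, a smooth source drives the medium from rest to infinite pressure and velocity at any prescribed point and time. For $y=2$, all smooth data and sources, however large, give a unique global smooth solution.

**Keywords:** k-Wave, nonlinear acoustics, fractional Laplacian, finite-time blow-up, global existence

## 1 Introduction

Therapeutic ultrasound uses large amplitudes, whereas the existence theory for its models mostly concerns small ones. This paper treats large amplitudes for the equations behind the simulation package k-Wave [1, 2]. For the particle velocity $u$, acoustic density $\rho$ and pressure $p$, they read

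$$
\begin{aligned}
&\text{momentum:}&&\rho_0u_t+\nabla p=f,\\
&\text{mass:}&&\rho_t+(2\rho+\rho_0)\nabla\cdot u=0,\\
&\text{state:}&&p=c_0^2\Big(\rho+\frac{B}{2A}\frac{\rho^2}{\rho_0}-L\rho\Big).
\end{aligned}\tag{1}
$$

With $\Lambda=(-\Delta)^{1/2}$, the absorption and dispersion operator is

$$
L\rho=2\alpha_0\Big(-c_0^{y-1}\Lambda^{y-2}\rho_t+c_0^y\tan\frac{\pi y}{2}\,\Lambda^{y-1}\rho\Big).\tag{2}
$$

We pose (1) on a torus $\mathbb T^d$, $d\ge1$, which is the domain of the Fourier method used by k-Wave. Here $\Lambda^0=I$, and the other powers of $\Lambda$ annihilate constants. Throughout, $\rho_0,c_0,\alpha_0$ and $B/A$ are smooth positive functions of $x$.

The model in [2] has two further terms containing $\nabla\rho_0$. They vanish for constant background density. As in the inviscid theorem of [3], we omit them.

### 1.1 A travelling-wave example

Put $s=y-1$ and $a=1+2\rho/\rho_0$. Since $a_t=-2a\nabla\cdot u$, a smooth solution has $a>0$ if this holds initially, which we always assume. With $w=\log a$ and $\mathcal A=\nabla\cdot(2\rho_0^{-1}\nabla)$, system (1) gives

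$$
w_t=-2\nabla\cdot u,\qquad w_{tt}=\mathcal Ap-2\nabla\cdot(f/\rho_0),\tag{3}
$$

$$
p=F(x,a)+\tau\Lambda^{s-1}(\rho_0a_t)+\eta\Lambda^s(\rho_0a).\tag{4}
$$

Here $\tau=\alpha_0c_0^{y+1}$ and $\eta=\tau c_0\cot(\pi s/2)$. The function $F(x,\cdot)$ is a quadratic polynomial with smooth coefficients and positive leading coefficient.

As motivation, consider a plane wave of speed $\sigma c_0$ in a homogeneous medium. The balance laws give $p=\frac12\sigma^2\rho_0c_0^2\log a+\text{const}$, so the pressure is infinite where $a$ touches zero. Near such a point, (4) equates $\log a$ with a derivative of order $s$ of $a$. For $s<1$ this balance is met by a cusp $a\sim|x|^s$. We will round off the cusp at a scale $\lambda$ and send $\lambda$ to zero in finite time.

### 1.2 Main contributions

We prove that, for $1<y\le2$, **system (1) is globally regular if and only if $y=2$.**

- If $1<y<2$, there is a $C^\infty$ source for which the solution starting from rest becomes singular at exactly one prescribed point $(x_0,T)$. The peak negative pressure and the peak velocity grow like $(T-t)^{-1}$ (Theorem 1).
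- If $y=2$, smooth data and sources of any size give a unique global smooth solution (Theorem 2).

The singularity occurs as $\rho\to-\rho_0/2$, beyond the physical validity of the model, so it is a statement about the equations. We do not prove blow-up with $f=0$, and we do not treat boundaries.

The closest earlier work is that of Cox, Kaltenbacher, Nikolić and Lucka [3]. They prove existence for small data on bounded domains, with a modified absorption operator. They assume $2\le y\le3$ and $y>d-1$ with added viscosity, and $y>d$ without it. For related models, see [4, 5] for global small solutions, [6] for local solutions with memory, [7] for large solutions of a thermally coupled model, and [8] for blow-up in the Jordan–Moore–Gibson–Thompson equation. We know of no earlier blow-up or large-data global result for (1).

Several ideas come from elsewhere. Absorbing a smooth residual into the force is the strategy of recent blow-up results for fluids [9, 10]. Prescribing the concentration rate of a profile and correcting by elliptic solves goes back to [11]. Cusped waves are known for dispersive equations [12], and Schauder's theorem is used for a related fractional equation in [13]. The positivity property (6) below is a one-dimensional counterpart of the monotonicity formula in [14]. The substitution in Section 3 follows Pego [15].

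### Notation

We fix a smooth even cutoff $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. We put $\omega=1-\chi$ and $\langle z\rangle=1+|z|$. Constants in $\lesssim$ and $\asymp$ may depend on the order of the derivatives taken and on an arbitrary small $\varepsilon>0$.

The space $X_m$ consists of the continuous functions on $\mathbb R$ that are $o(|z|^m)$ at infinity, with norm $\sup\langle z\rangle^{-m}|g|$. The space $\Sigma^m$ consists of the smooth functions with $|g^{(j)}|\lesssim\langle z\rangle^{m-j}$ for all $j$.

## 2 Finite-time blow-up for $1<y<2$

We construct the singular solution directly. The following lemma shows that it is the only smooth solution with its data.

**Lemma 1.** *For $1<y\le2$, smooth solutions of (1) are determined by $u(0)$, $\rho(0)$ and $f$.*

The proofs of Lemmas 1 and 2 are in the appendix. For the rest of this section, $0<s<1$.

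### 2.1 Construction of the profile

For $|\sigma|<1$ and noninteger $m>0$, define

$$
J(z)=(1-\sigma\operatorname{sgn}z)|z|^{s-1},\qquad
G^m\psi(z)=\int_{\mathbb R}\Big(J(z-z')-\sum_{0\le j<m}\frac{z^j}{j!}J^{(j)}(-z')\Big)\psi(z')\,dz'.
$$

For $0<m<1$ this is a single operator $G=G_\sigma$. It satisfies $G1=0$ and maps $X_{m-s}$ boundedly to $X_m$. We will use the standard fact that convolution with $J$ raises local Hölder–Zygmund regularity by $s$.

A *cusp* is a function $q(z)=q_\pm|z|^s$ for $\pm z>0$, with $q_\pm>0$.

**Lemma 2.** *Let $q$ be a cusp. Let $Q\in\Sigma^s$ be positive, with $Q/q-1=O(|z|^{-\theta})$ at infinity for some $\theta>0$.*

*(a) For all $m>0$ outside a countable set containing the integers, $q-G^m:|z|^{m-s}L^\infty\to|z|^mL^\infty$ is invertible. We call these $m$ regular. The inverse continuously turns the bounds $|g^{(j)}|\lesssim|z|^{m-j}$, $j\ge0$, into $|\psi^{(j)}|\lesssim|z|^{m-s-j}$, $j\ge0$.*

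*(b) If $m<1$ is regular, then $Q-G:X_{m-s}\to X_m$ has closed range. If it is onto, it has a bounded right inverse.*

*(c) Suppose that $Q-G:X_{\mu-s}\to X_\mu$ is onto for some $\mu\in(0,1)$. For every regular $m>\mu$ there is a continuous linear map $R_m:\Sigma^m\cap X_m\to\Sigma^{m-s}$ such that $\Psi=R_mg$ satisfies $(Q\Psi-g)^{(j)}=J*\Psi^{(j)}$ for $j>m$.*

**Proposition 1.** *There are $\sigma_0,\theta\in(0,1)$ and $\mu\in(0,s)$, depending only on $s$, with the following property. For $0\le\sigma<\sigma_0$ there are a cusp $q$ and a positive $Q\in\Sigma^s$ such that*

$$
Q=1+G\log Q,\qquad |\partial^j(Q/q-1)|\lesssim|z|^{-\theta-j}\quad(|z|\ge1,\ j\ge0),\tag{5}
$$

*and $Q-G:X_{\mu-s}\to X_\mu$ is onto.*

*Proof.* <u>Existence for $\sigma=0$.</u> On even functions, $Gw(z)=\int_0^\infty N(z,z')\,dw(z')$ for $z>0$, where

$$
N(z,z')=\frac1s\big(2z'^s-(z+z')^s+\operatorname{sgn}(z-z')|z-z'|^s\big).
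$$

We have $0\le N\lesssim\min(z,z')^s$ and

$$
K:=\partial_zN=|z-z'|^{s-1}-(z+z')^{s-1}>0.
$$

The symmetric part of $N$ is

$$
\frac{z^s+z'^s-(z+z')^s}{s}=c\int_0^\infty(1-e^{-vz})(1-e^{-vz'})v^{-1-s}dv,\qquad c>0.
$$

Therefore

$$
\iint N\,d\nu\,d\nu\ge0\quad\text{for every real measure $\nu$ on $(0,\infty)$ with }\int z^{s/2}d|\nu|<\infty.\tag{6}
$$

The cusp $q_0=q_*|z|^s$ solves $q_0=G\log q_0$ if

$$
q_*=\int_0^\infty K(1,z')\frac{dz'}{z'}=\pi\cot\frac{\pi s}2.
$$

The value follows from Euler's Beta integrals. Note that $q_*<2/s$.

Fix $R$ with $q_0(R)>1$. Given a continuous nondecreasing $Q$ on $[0,R]$ with $Q(0)=1$, define an even function $w$ by

$$
w=\min\{\log Q,\log q_0(R)\}\ \text{ on }[0,R),\qquad w=\log q_0\ \text{ on }[R,\infty).
$$

Since $w$ is nondecreasing on $[0,\infty)$ and $K>0$, the map $Q\mapsto1+Gw$ preserves this convex set. It is continuous, and its image is bounded in $C^s[0,R]$. Schauder's theorem gives a fixed point $Q$, which is absolutely continuous because $Q'=\int K\,dw$.

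We now derive a bound independent of $R$. Put $\psi=w-\log q_0$, which vanishes on $[R,\infty)$. Since $Q-1-q_0=\int N\,d\psi$, inequality (6) gives

$$
\int_{(0,R]}(Q-1-q_0)\,d\psi\ge0.
$$

Let $H(\psi)=e^\psi-1-\psi$ and $E=e^w-(1+q_0)w+q_0\log q_0-q_0$. We claim that, as measures on $(0,R]$,

$$
(Q-1-q_0)\,d\psi\le dE-\big(H(\psi)-1/q_0\big)\,dq_0.
$$

Where $Q=e^w$ and $w$ is continuous, this is an identity. Where the minimum truncates $\log Q$, it follows from $Q\ge e^w$ and $d\psi\le0$. At a jump at $R$ we have $Q(R)=e^{w(R-)}$, and it follows from the convexity of $E$ in $w$.

We have $E(0+)=1$ and $E(R)=-\log q_0(R)$. Where $q_0\le1$,

$$
H(\psi)-\frac1{q_0}=\frac{e^w-1}{q_0}-w-1+\log q_0\ge-1+\log q_0,
$$

and the last expression has integral $-2$ over $0<q_0<1$. Integrating the claim, the terms $\log q_0(R)$ cancel and we obtain

$$
\int_{q_0\ge1}H(\psi)\,dq_0\le1.\tag{7}
$$

Regard $\psi$ as a function of $q_0$, and recall that $w\ge0$ is nondecreasing. If $\psi(v)=\beta>0$ at some $v\ge1$, then $\psi\ge\beta/2$ on $[v,ve^{\beta/2}]$. If $\psi(v)=-\beta<0$, then $\psi\le-\beta/2$ on $[ve^{-\beta/2},v]\subset[1,v]$. In both cases (7) gives $\beta\lesssim v^{-1/3}$.

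Thus $|w|\lesssim\log(2+|z|)$ uniformly in $R$, and the fixed points are locally uniformly Hölder continuous. A subsequence converges as $R\to\infty$ to an even solution $Q_0$ of $Q_0=1+G\log Q_0$. It is nondecreasing on $[0,\infty)$ and satisfies

$$
\log(Q_0/q_0)=O(|z|^{-s/3}).
$$

For $R\ge1$, the rescaled function $\widetilde Q=R^{-s}Q_0(R\,\cdot)$ solves $\widetilde Q=R^{-s}+G\log\widetilde Q$, with $|\log\widetilde Q|\lesssim1+|\log|z||$. Bootstrapping local regularity gives $Q_0\in\Sigma^s$. On $(0,\infty)$, the function $v=Q_0'/Q_0$ satisfies $Q_0v=Kv$, where $K$ acts as an integral operator. In particular $v>0$.

<u>Surjectivity for $\sigma=0$.</u> Fix a regular $\mu\in(2s/3,s)$. By Lemma 2(b), it suffices to show that a measure $\nu$ with $\int\langle z\rangle^\mu d|\nu|<\infty$ vanishes if it annihilates the range of $Q_0-G$. Testing with compactly supported functions shows that $\nu$ has a density $n$. We may treat even and odd $n$ separately.

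If $n$ is even, take $\psi(z)=-\int_{|z|}^\infty n$. This is $o(|z|^{-\mu})$, so $\psi\in X_{\mu-s}$ and $Q_0\psi^2\to0$. By (6),

$$
0=\int_0^\infty(Q_0\psi-G\psi)\psi'\,dz\le-\frac12\psi(0)^2-\frac12\int_0^\infty Q_0'\psi^2\,dz.
$$

Hence $\psi=0$.

If $n$ is odd, then $Q_0n=Kn$ on $(0,\infty)$. Every real solution $\tilde n$ of this equation with $\int Q_0v|\tilde n|<\infty$ has one sign. Indeed,

$$
\int Q_0v|\tilde n|=\int v|K\tilde n|\le\int vK|\tilde n|=\int Q_0v|\tilde n|
$$

forces equality. Since $Q_0v^2\lesssim\langle z\rangle^{s-2}$, this applies to $\tilde n=n-cv$. Choosing $c$ with $\int Q_0v\tilde n=0$ gives $n=cv$. But $n$ is integrable and $v$ is not, so $n=0$.

<u>Small $\sigma$.</u> By homogeneity,

$$
G_\sigma(s\log|z|+\ell\operatorname{sgn}z)=q_\pm(\sigma,\ell)|z|^s,\qquad q_\pm(0,\ell)=q_*\pm2\ell/s.
$$

This cusp solves $q=G_\sigma\log q$ when $2\ell=\log(q_+/q_-)$. Since $q_*\ne2/s$, the implicit function theorem gives such cusps $q_\sigma$, depending smoothly on small $\sigma$.

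For $\psi\in X_{\mu-s}$, put $Q=Q_0\exp(\omega\log(q_\sigma/q_0)+\psi)$. Then

$$
Q-1-G_\sigma\log Q=(Q-q_\sigma)-1-G_\sigma\log(Q/q_\sigma)\in X_\mu.
$$

This expression and its $\psi$-derivative $Q-G_\sigma$ are continuous in $(\sigma,\psi)$. At $(0,0)$ the expression vanishes and the derivative has a bounded right inverse. The implicit function theorem gives a zero for each small $\sigma$, and the derivative remains onto.

As before, $Q\in\Sigma^s$. Interpolating with $Q/q_\sigma-1=O(|z|^{\mu-s})$ gives (5) with $\theta=(s-\mu)/2$. ∎

### 2.2 Two-scale symbols

Fix $\sigma\in(0,\sigma_0)$, the corresponding $Q$ and $q$, a point $x_0$ and a time $T>0$. Let $B_\delta$ be the ball of radius $\delta<T$ about $x_0$. For $\zeta=(x,t)\in B_\delta\times(T-\delta,T)$ and $|\xi|\le\pi$, put

$$
\lambda=\exp\Big(-\frac1{T-t+|x-x_0|^2}\Big),\qquad r=|\xi|+\lambda.
$$

We take $\delta$ so small that $\lambda<1/12$. The essential property of $\lambda$ is that $|\partial_\zeta^\gamma\log\lambda|\lesssim\lambda^{-\varepsilon}$.

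Let $S^\nu$ be the class of smooth functions $V(\xi,\zeta)$, $2\pi$-periodic in $\xi$, such that

$$
|\partial_\xi^j\partial_\zeta^\gamma V|\lesssim r^{\nu-j-\varepsilon}\quad\text{for all }j,\gamma\text{ and }\varepsilon>0.\tag{8}
$$

Functions supported in $|\xi|\le2$ are identified with their periodic extensions. Let $\mathcal S$ be the class of periodic functions with all derivatives bounded, and write $V\equiv V'$ if $V-V'\in\mathcal S$.

Clearly $S^\nu S^{\nu'}\subset S^{\nu+\nu'}$, and $\partial_\zeta$ preserves $S^\nu$. If $V\in S^\nu$ with $\nu>0$, then $e^V-1\in S^\nu$ and $e^V-1-V\in S^{2\nu}$.

A *multiplier of degree $\beta$* is a Fourier multiplier in $\xi$ whose symbol is $c_\pm|k|^\beta$ for $\pm k>0$ and zero for $k=0$.

**Lemma 3.**

*(a) Let $\nu>0$. If $V$ satisfies (8) for $j\ge\nu$ and has bounded derivatives on $|\xi|\ge1/4$, then $V\in S^\nu+\mathcal S$.*

*(b) A multiplier of degree $-\beta<0$ maps $S^\nu$ into $S^{\nu+\beta}+\mathcal S$ for $\nu\ge0$.*

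*(c) If $\psi_l\in S^{\nu_l}$ and $\nu_l\uparrow\infty$, there is $\Psi$ with $\Psi-\sum_{l<l'}\psi_l\in S^{\nu_{l'}}$ for every $l'$.*

*Proof.* (a) Let $n$ be the least integer with $n\ge\nu$. The bound for $j=n$ is integrable in $\xi$, so all derivatives with $j<n$ are bounded. Subtract $\chi$ times the Taylor polynomial of degree $n-1$ at $\xi=0$, and integrate from $0$.

(b) By composition we may assume $\beta<1$. The $j$th derivative of the kernel is then $O(|h|^{\beta-1-j})$. At a given point, split the kernel smoothly at $|h|\approx r/4$. Put the $\xi$-derivatives on $V$ in the near part and on the kernel in the far part. For $j\ge\nu+\beta$, both parts are $O(r^{\nu+\beta-j-\varepsilon})$. When $r\asymp1$, both are bounded for every $j$. Now apply (a).

(c) The cutoffs $\chi_l=\chi(\xi/\epsilon_l)\chi(\lambda/\epsilon_l)$ are bounded in $S^0$ uniformly in $\epsilon_l$, and $(1-\chi_l)\psi_l$ lies in every $S^\nu$. Each seminorm (8) of $\chi_l\psi_l$ in $S^{\nu_l}$ tends to zero with $\epsilon_l$. Take $\Psi=\sum\chi_l\psi_l$ with $\epsilon_l$ decreasing fast enough. ∎

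Let $\mathcal J$ be the multiplier of degree $-s$ with symbol

$$
\widehat J(k)=2\Gamma(s)\cos\frac{\pi s}2\,|k|^{-s}\Big(1+i\sigma\tan\frac{\pi s}2\operatorname{sgn}k\Big).\tag{9}
$$

By Poisson summation, its kernel differs from $J$ by a smooth function on $(-2\pi,2\pi)$. So for $V\in S^0$, the function $\mathcal JV-J*(\chi V)$ has bounded derivatives on $|\xi|\le1/2$.

Our first approximation is

$$
\tilde b=\lambda^sQ(\xi/\lambda),\qquad b_0=\chi(\xi)\tilde b+\omega(\xi).
$$

By (5),

$$
|\partial_\xi^j\partial_\zeta^\gamma(\tilde b/q-1)|\lesssim\lambda^{\theta-\varepsilon}|\xi|^{-\theta-j}\qquad(|\xi|\ge\lambda).\tag{10}
$$

Hence $b_0\asymp r^s$, $b_0\in S^s$ and $\log b_0\in S^0$.

Equation (5) also gives $\partial_\xi\tilde b=J*\partial_\xi\log\tilde b$. The function $J*\partial_\xi(\omega\log\tilde b)$ has bounded derivatives on $|\xi|\le1/2$ by (10). Integrating in $\xi$, we conclude that

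$$
b_0\equiv\mathcal J\log b_0.\tag{11}
$$

### 2.3 The linearized equation

Put $\mathcal L\psi=b_0\psi-\mathcal J\psi$.

**Proposition 2.** *If $0<\nu'<\nu$ and $g\in S^{s+\nu}$, there is $\psi\in S^{\nu'}$ with $\mathcal L\psi\equiv g$.*

*Proof.* We first solve around the cusp, which gains a power of $\lambda$. That power then absorbs the losses in solving around $Q$.

<u>Outer step.</u> Choose a regular $m\in(s+\nu',s+\nu)$ and put $\omega_\lambda=\omega(\xi/\lambda)\in S^0$. The operator in Lemma 2(a) does not depend on $\zeta$. Therefore $\psi_1=(q-G^m)^{-1}(\chi\omega_\lambda g)$ satisfies

$$
|\partial_\xi^j\partial_\zeta^\gamma\psi_1|\lesssim|\xi|^{m-s-j}.
$$

Set $\psi_2=\chi\omega_\lambda\psi_1\in S^{m-s}$ and $e=g-\mathcal L\psi_2\in S^m+\mathcal S$.

On $|\xi|\le1/2$, both $G^m\psi_1-J*(\chi\psi_1)$ and $\mathcal J\psi_2-J*\psi_2$ have bounded derivatives. So there is a function $h$ with bounded derivatives there such that

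$$
e-h=(q-b_0)\psi_1-J*\big((1-\omega_\lambda)\psi_1\big)\qquad(3\lambda\le|\xi|\le1/2).
$$

Derivatives of the last term are $O(\lambda^{m-s+1-\varepsilon}|\xi|^{s-1-j})$. With (10), this gives

$$
|\partial_\xi^j\partial_\zeta^\gamma(e-h)|\lesssim\lambda^{\theta-\varepsilon}r^{m-\theta-j}\qquad(3\lambda\le|\xi|\le1/2).
$$

For $j>m$ the same bound holds on $|\xi|\le3\lambda$, because $e\in S^m+\mathcal S$ and $r\asymp\lambda$ there.

Choose $\theta'\in(0,\theta)$ such that $m-2\theta'>s+\nu'$ and $[m-\theta',m]$ contains no integer. Lemma 3(a), applied to $\lambda^{-\theta'}\chi(4\xi)(e-h)$, yields

$$
e\equiv\lambda^{\theta'}e_1,\qquad e_1\in S^{m-\theta'}.
$$

We may take $e_1$ supported in $|\xi|\le2$.

<u>Inner step.</u> Choose a regular $m_1\in(m-2\theta',m-\theta')$. Regard $e_1$ as a compactly supported function on $\mathbb R$, and put $g_1(z,\zeta)=\lambda^{-m_1}e_1(\lambda z,\zeta)$. This function and its $\zeta$-derivatives are $O(\lambda^{-\varepsilon})$ in $\Sigma^{m_1}\cap X_{m_1}$. Using Lemma 2(c), define

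$$
\tilde\psi=\lambda^{\theta'+m_1-s}(R_{m_1}g_1)(\xi/\lambda,\zeta).
$$

For all real $\xi$ we have

$$
|\partial_\xi^j\partial_\zeta^\gamma\tilde\psi|\lesssim\lambda^{\theta'-\varepsilon}(|\xi|+\lambda)^{m_1-s-j},
$$

and for $j>m_1$,

$$
\partial_\xi^j(\tilde b\tilde\psi-\lambda^{\theta'}e_1)=J*\partial_\xi^j\tilde\psi.
$$

Thus $\psi_3=\chi\tilde\psi\in S^{m_1-s}$, and $J*\partial_\xi^j(\omega\tilde\psi)$ has bounded derivatives on $|\xi|\le1/2$. It follows that $\partial_\xi^j(\mathcal L\psi_3-e)\in\mathcal S$. Integrating from $|\xi|=1/2$ gives $\mathcal L\psi_3\equiv e$. Take $\psi=\psi_2+\psi_3$. ∎

### 2.4 Solving to infinite order

Shrinking $\delta$, take a smooth solution of the eikonal equation $|\nabla\varphi|=1/c_0$ near $\overline{B_\delta}$, with $\varphi(x_0)=0$ and $|\varphi|+\sigma\delta<1$. Let $\chi_0\in C_c^\infty(B_\delta)$ equal $1$ on $B_{\delta/2}$. For $V\in S^0$, put

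$$
[V](x,t)=\chi_0(x)V\big(\varphi(x)+\sigma(T-t),x,t\big).
$$

We use the following expansion [16]. If $P$ is a classical pseudodifferential operator of order $\beta$, then as $k\to\pm\infty$,

$$
e^{-ik\varphi}P(e^{ik\varphi}v)=\sum_{j<n}|k|^{\beta-j}P_j^\pm v+O(|k|^{\beta-n})\quad\text{in }C^\infty(\overline{B_{\delta/2}}).\tag{12}
$$

This holds uniformly for $v$ in bounded subsets of $C_c^\infty(B_\delta)$. The $P_j^\pm$ are differential operators, and $P_0^\pm$ is multiplication by the principal symbol at $\pm\nabla\varphi$.

The Fourier coefficients in $\xi$ of any $V\in S^0$ have all $\zeta$-derivatives bounded uniformly in $k$. We can therefore apply (12) to $[V]$ term by term. The zero mode has bounded derivatives.

Let $\mathcal A^{-1}$ be the inverse of $\mathcal A$ on functions of mean zero, extended by zero on constants. Let $\kappa(x)>0$ be smooth. For $b=b_0e^\Psi$ with $\Psi\in S^{s/2}$, define the residual

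$$
\mathcal R(b)=F(x,[\kappa b])+\tau\Lambda^{s-1}(\rho_0\partial_t[\kappa b])+\eta\Lambda^s(\rho_0[\kappa b])-\partial_t^2\mathcal A^{-1}[\log(\kappa b)].
$$

The leading symbol of $\partial_t^2\mathcal A^{-1}$ on the $k$th mode is $\frac12\sigma^2\rho_0c_0^2$. The two middle terms have the combined leading symbol

$$
\kappa\eta\rho_0c_0^{-s}|k|^s\Big(1-i\sigma\tan\frac{\pi s}2\operatorname{sgn}k\Big).
$$

By (9), we can choose $\kappa>0$ so that this equals $\frac12\sigma^2\rho_0c_0^2/\widehat J(k)$.

Then (12) gives, on $B_{\delta/2}\times(T-\delta,T)$ and for every $n\ge2$,

$$
\mathcal R(b)=\tfrac12\sigma^2\rho_0c_0^2\,[\mathcal J^{-1}\mathcal N_n(b)]+\mathcal E_n.\tag{13}
$$

The remainder $\mathcal E_n$ has bounded derivatives up to order $n-2$, since its Fourier terms are $O(|k|^{s-n})$. Here $\mathcal J^{-1}$ is the multiplier with symbol $1/\widehat J$, and

$$
\mathcal N_n(b)=b-\mathcal J\log b+\mathcal J(F_1b+F_2b^2)+\sum_{1\le j<n}(M_jb+M_j'\log b).
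$$

The functions $F_1,F_2$ are smooth in $x$. Each $M_j$ is a finite sum of products of a differential operator in $\zeta$ with smooth coefficients and a multiplier of degree $-j$. The same holds for $M_j'$ with degree $-j-s$.

**Proposition 3.** *There is $\Psi\in S^{s/2}$ such that, for $b=b_0e^\Psi$, all derivatives of $\mathcal R(b)$ are bounded on $B_{\delta/2}\times(T-\delta,T)$.*

*Proof.* By Lemma 3(b), $\mathcal N_{n+1}(b)-\mathcal N_n(b)\in S^{s+n}+\mathcal S$. Say that $b$ has *accuracy* $\nu$ if $\mathcal N_n(b)\in S^{s+\nu}+\mathcal S$ for one, and hence every, integer $n\ge\nu$. By (11), $b_0$ has accuracy $s$.

Let $b=b_0e^\Psi$ with $\Psi\in S^{s/2}$, and let $\psi\in S^{\nu'}$ with $\nu'\ge s/2$. Then

$$
\mathcal N_n(be^\psi)-\mathcal N_n(b)-\mathcal L\psi\in S^{\nu'+3s/2}+\mathcal S.\tag{14}
$$

Indeed, the local terms contribute $b(e^\psi-1-\psi)+(b-b_0)\psi$. All other terms lie in $S^{\nu'+2s}+\mathcal S$ by Lemma 3(b).

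Suppose that $b$ has accuracy $\nu\ge s$, and take $n\ge\nu+1$. Proposition 2 gives $\psi\in S^{\nu-s/4}$ with $\mathcal L\psi\equiv-\mathcal N_n(b)$. By (14), $be^\psi$ has accuracy $\nu+s/4$.

Iterate this step and sum the corrections by Lemma 3(c). Since $\mathcal L$ maps $S^{\nu'}$ into $S^{\nu'+s}+\mathcal S$, (14) shows that the resulting $b$ has every accuracy.

Thus $\mathcal N_n(b)\in S^{s+n}+\mathcal S$ for every $n$. Its Fourier coefficients and their $\zeta$-derivatives are $O(|k|^{-n})$. By (13), $\mathcal R(b)$ has bounded derivatives up to order $n-2$, and $n$ is arbitrary. ∎

### 2.5 Passing to the k-Wave system

Let $\mathcal C$ be the class of smooth functions on $\mathbb T^d\times(T-\delta,T)$ with two properties:

- all derivatives are bounded outside any neighbourhood of $(x_0,T)$;
- each time derivative is bounded in some Sobolev space on $\mathbb T^d$, possibly of negative order.

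For $V\in S^0$ we have $[V]\in\mathcal C$. The first property holds because $\lambda$ vanishes only at $(x_0,T)$. The second follows from the Fourier series in $\xi$ and non-stationary phase. By pseudolocality, pseudodifferential operators in $x$ preserve $\mathcal C$.

Take $b$ from Proposition 3. Put $\tilde w=[\log(\kappa b)]$ and $\Phi=\mathcal A^{-1}\tilde w$. The spatial mean $\bar w(t)$ of $\tilde w$ has bounded derivatives. Let $\chi_1(x,t)$ be a smooth cutoff, equal to $1$ near $(x_0,T)$ and supported in $B_{\delta/2}\times(T-\delta,T]$. Define the displacement

$$
D=-\chi_1\Big(\rho_0^{-1}\nabla\Phi+\frac{\bar w(t)}{2d}(x-x_0)\Big),
$$

extended by zero to $\mathbb T^d\times[0,T)$. Set

$$
u=D_t,\qquad a=e^{-2\nabla\cdot D},\qquad \rho=\tfrac12\rho_0(a-1).
$$

Define $p$ by (4), and put $f=\rho_0u_t+\nabla p$. Then (1) holds exactly for $t<T$, and $u,\rho,p,f$ vanish for $t\le T-\delta$.

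It remains to show that $f$ is smooth up to time $T$. Away from $(x_0,T)$ this holds because $D,a,p\in\mathcal C$.

Near $(x_0,T)$ we have $-2\nabla\cdot D=\tilde w$, so $a=[\kappa b]$ there. Hence $a-[\kappa b]$ has bounded derivatives on the whole torus. Near $(x_0,T)$, and up to functions with bounded derivatives, it follows that

$$
p-\Phi_{tt}=\mathcal R(b),\qquad f=\nabla(p-\Phi_{tt}).
$$

By Proposition 3, all derivatives of $f$ are bounded. So $f$ extends to a smooth function with compact support in $\mathbb T^d\times(0,\infty)$.

Finally, apply (12) to $\Phi_{tt}$ and $\nabla\Phi_t$. The lower-order terms belong to $S^1+\mathcal S$ and are bounded. Since $\log b=s\log r+O(1)$, we obtain near $(x_0,T)$

$$
p=\tfrac12s\sigma^2\rho_0c_0^2\log r+O(1),\qquad
u=\tfrac12s\sigma c_0^2\nabla\varphi\,\log r+O(1),\qquad a\asymp r^s,\tag{15}
$$

where $r=|\varphi(x)+\sigma(T-t)|+\lambda(x,t)$.

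We always have $\log r\ge-1/(T-t+|x-x_0|^2)$. Equality holds on the front $\varphi(x)=-\sigma(T-t)$, which passes within $O(T-t)$ of $x_0$. Also $r\ge|\varphi(x)+\sigma(T-t)|$ and $\nabla\varphi\ne0$, so $\log r$ is bounded in every $L^\ell$ with $\ell<\infty$. Together with Lemma 1, this proves our first result.

**Theorem 1 (Finite-time blow-up).** *Let $1<y<2$ and $d\ge1$. Let $\rho_0,c_0,\alpha_0,B/A\in C^\infty(\mathbb T^d)$ be positive. For every $x_0\in\mathbb T^d$, $T>0$ and $0<\sigma<\sigma_0(y)$, there is a source $f\in C_c^\infty(\mathbb T^d\times(0,\infty))^d$ with the following property. System (1)–(2) with $u(0)=0$ and $\rho(0)=0$ has a unique smooth solution on $[0,T)$, and*

$$
\lim_{t\uparrow T}(T-t)\min_xp=-\frac{y-1}2\sigma^2\rho_0(x_0)c_0(x_0)^2,\qquad
\lim_{t\uparrow T}(T-t)\max_x|u|=\frac{y-1}2\sigma c_0(x_0).
$$

*The solution extends smoothly to $t=T$ at every $x\ne x_0$. The density remains bounded, and $u$ and $p$ remain bounded in $L^\ell(\mathbb T^d)$ for every $\ell<\infty$.*

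The displacement $D$ can be supported arbitrarily close to $(x_0,T)$. If $\rho_0$ is constant near $x_0$, this solution therefore also solves the system of [2] with its two $\nabla\rho_0$ terms.

## 3 Global existence for $y=2$

Now $\eta=0$. Let $u(0)$, $\rho(0)$ and $f$ be smooth, with $2\rho(0)+\rho_0>0$. With $m=\tau\rho_0a$, relation (4) becomes

$$
p=m_t+g_0(x)+g(x,m),\qquad g(x,m)=g_1(x)m+g_2(x)m^2,\quad g_2>0.
$$

Put $\psi=\int_0^t(p-g_0)\,dt'$ and $z=\psi-m$. The momentum equation gives

$$
u=U-\rho_0^{-1}\nabla\psi,\qquad U=u(0)+\rho_0^{-1}\Big(\int_0^tf\,dt'-t\nabla g_0\Big).
$$

With the known smooth function $h=-2\nabla\cdot U$, system (1) is equivalent to

$$
\psi_t=m(\mathcal A\psi+h)+g(x,m),\qquad z_t=g(x,m),\qquad m=\psi-z,\tag{16}
$$

with $\psi(0)=0$ and $z(0)=-m(0)$. In particular, $(\log m)_t=\mathcal A\psi+h$.

Local solvability is standard. Given a positive $m\in C^{\beta,\beta/2}$, solve the first equation for $\psi$ and integrate the second. By the Schauder estimates, $m\mapsto\psi-z$ is a contraction for a time that depends only on $\|\psi\|_{C^{2+\beta}}$, $\|m\|_{C^\beta}$ and $\min m$ at the starting time. The ordinary differential equation $z_t=g(x,\psi-z)$ transfers the regularity of $\psi$ to $z$, so bootstrapping gives smoothness.

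**Proposition 4.** *A smooth solution of (16) on $[0,T)$, with $T<\infty$ and $m>0$, satisfies $|\psi|+|\log m|\le C$ on $\mathbb T^d\times[0,T)$.*

*Proof.* <u>Energy.</u> Let

$$
E=\int\big(\rho_0^{-1}|\nabla\psi|^2+g_1m+\tfrac12g_2m^2\big)dx+C_0,
$$

with $C_0$ so large that $E\gtrsim1+\int m^2$. Multiply $m_t/m=\mathcal A\psi+h$ by $\psi_t=m_t+g$ and integrate. This gives

$$
E'+\int\frac{m_t^2}m=\int h(m_t+g)\le\frac12\int\frac{m_t^2}m+CE.
$$

Grönwall's inequality and Cauchy–Schwarz yield

$$
\int_0^T\!\!\int|\psi_t|\,dx\,dt\le C.\tag{17}
$$

<u>Upper bound.</u> Since $g$ is bounded below, so is $z$. Thus $0<m\le\psi+C_1$. For fixed $t<T$, define

$$
M(x)=1+C_1+\max_{0\le t'\le t}\psi(x,t').
$$

At a maximizing time, either $t'=0$ and $\mathcal A\psi=0$, or $\psi_t\ge0$. In the second case we divide (16) by $m$ and find

$$
\mathcal A\psi\ge-h-g_1-g_2m\ge-C_2M,
$$

with $C_2$ independent of $t$.

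The function $M$ is semiconvex, and $1+C_1+\psi(\cdot,t')$ touches it from below at $x$. Therefore $\mathcal AM\ge-C_2M$ at every point of twice differentiability. The singular part of the Hessian of $M$ is nonnegative, so the inequality holds in distributions.

The resolvent $(1-\mathcal A)^{-1}$ preserves positivity, and its $d$th power maps $L^1$ to $L^\infty$. Hence, by (17),

$$
M\le(1+C_2)^d(1-\mathcal A)^{-d}M\le C\int M\le C.
$$

This bounds $|\psi|$ and $m$.

<u>Lower bound.</u> Put $\ell=\log m$ and $Z=\mathcal Az$. Since $m$ is bounded and $g_2>0$,

$$
Z_t=g_m\mathcal Am+4\rho_0^{-1}g_2|\nabla m|^2+O(1+|\nabla m|)\ge g_m\mathcal Am-C.
$$

Now $\mathcal Am=\ell_t-h-Z$ and $g_m\ell_t=\partial_t(g_1\ell+2g_2m)$. So $Y=Z-g_1\ell-2g_2m$ satisfies

$$
Y_t+g_mY\ge-C(1+|\ell|).
$$

Consequently $Z\ge-CW(t)$, where $W(t)=1+\max_{\mathbb T^d\times[0,t]}|\ell|$.

At a spatial minimum of $m$ we have $\ell_t=\mathcal Am+Z+h\ge-CW$. As $\ell$ is bounded above, this gives $W(t)\le C+C\int_0^tW$. Grönwall's inequality bounds $W$. ∎

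Suppose that the maximal existence time $T$ is finite. By Proposition 4, $\psi$ is a bounded solution of a uniformly parabolic equation in nondivergence form, with bounded coefficients and right-hand side. The Krylov–Safonov theorem [17] gives a uniform Hölder bound for $\psi$ on $[T/2,T)$.

The equation for $z$ then gives a Hölder bound for $m$, and the Schauder estimates bound $\psi$ in $C^{2+\beta}$ up to $T$. The solution continues past $T$, a contradiction. With Lemma 1, we obtain our second result.

**Theorem 2 (Global existence for large data).** *Let $y=2$ and $d\ge1$. Let $\rho_0,c_0,\alpha_0,B/A\in C^\infty(\mathbb T^d)$ be positive. For all smooth $u(0),\rho(0)$ with $2\rho(0)+\rho_0>0$ and all $f\in C^\infty(\mathbb T^d\times[0,\infty))^d$, system (1)–(2) has a unique smooth solution on $\mathbb T^d\times[0,\infty)$.*

## Appendix

*Proof of Lemma 1.* Let $W=w_1-w_2$ be the difference of two solutions, so that $W(0)=W_t(0)=0$. We have $a_1-a_2=gW$ and $F(x,a_1)-F(x,a_2)=\tilde gW$, with $g>0$ and $\tilde g$ smooth. By (3) and (4),

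$$
W_{tt}+P_1W_t+P_2W+P_3W=0.
$$

Here $P_1$ has order $y$ and a positive principal symbol, and $P_3$ has order at most $y$. For $y<2$ we take

$$
P_2=\Lambda^{(y+1)/2}(2\eta g)\Lambda^{(y+1)/2}-\nabla\cdot(2\rho_0^{-1}\tilde g\nabla),
$$

and for $y=2$ we take $P_2=-\Delta$. In both cases $P_2$ is self-adjoint, with positive principal symbol and order at least $y$.

For large $C$, the energy $E=\|W_t\|^2+(P_2W,W)+C\|W\|^2$ controls $\|W\|_{H^{y/2}}^2$. By Gårding's inequality, on compact time intervals,

$$
E'\le-c\|W_t\|_{H^{y/2}}^2+C\|W\|_{H^{y/2}}\|W_t\|_{H^{y/2}}+CE\le C'E.
$$

Thus $W=0$. So the densities agree, and then so do the pressures and velocities. ∎

*Proof of Lemma 2.* (a) Let $n<m<n+1$ with $n$ an integer, and write $\psi(\pm e^x)=e^{(m-s)x}\Psi_\pm(x)$. After division by $e^{mx}$, the operator $q-G^m$ becomes

$$
\Psi\longmapsto\operatorname{diag}(q_+,q_-)\Psi-(e^{-mx}\mathcal K)*\Psi.
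$$

The matrix $\mathcal K(x)$ depends on $m$ only through $n$. It has an integrable singularity at $0$, is $O(e^{nx})$ at $+\infty$, and is $O(e^{(n+1)x})$ at $-\infty$.

Its Laplace transform is therefore holomorphic in the strip with real parts between $n$ and $n+1$, and tends to zero along vertical lines. So the determinant of the symbol has at most countably many zeros.

If $m$ is not the real part of a zero, Wiener's lemma shows that the inverse is a constant matrix plus convolution with an integrable matrix. This inverse commutes with $\partial_x$, which gives the derivative bounds. It also preserves continuity and decay at $+\infty$.

(b) Let $m$ be any regular exponent. Define $\widetilde G^m$ like $G^m$, but with the Taylor terms of order $j\ge1$ multiplied by $\omega(z')$. Then $\widetilde L=Q-\widetilde G^m$ is bounded from $X_{m-s}$ to $X_m$, and equals $Q-G$ if $m<1$.

For $g\in X_m$, put

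$$
\psi_1=(q-G^m)^{-1}(\omega g),\qquad Pg=Q^{-1}(g+\omega G^m\psi_1)\in X_{m-s}.
$$

Then $\widetilde LPg-g=\omega G^m\psi_1-\widetilde G^mPg$. This is locally Hölder continuous, uniformly for $\|g\|\le1$.

For $|z|\ge2$ we have $Pg=q\psi_1/Q=\psi_1+O(|z|^{m-s-\theta})$. Also $(G^m-\widetilde G^m)\psi_1$ is a polynomial of degree less than $m$. Hence $\widetilde LPg-g=O(|z|^{m'})$ uniformly, for some $m'<m$.

Thus $\widetilde LP$ is the identity plus a compact operator. So $\widetilde L$ has a bounded right inverse on a closed subspace of finite codimension. This proves (b).

(c) Let $\mathcal P$ be the polynomials of degree less than $m$. By the proof of (b), $\operatorname{ran}\widetilde L+\mathcal P$ is closed in $X_m$. It contains the dense subspace $X_\mu$, because $(\widetilde G^m-G)X_{\mu-s}\subset\mathcal P$. Hence there is a bounded linear map $R_m:X_m\to X_{m-s}$ with $\widetilde LR_mg-g\in\mathcal P$.

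If $g\in\Sigma^m\cap X_m$, rescale this equation on each region $|z|\asymp2^l$ and bootstrap local regularity. Together with the same argument on $|z|\le2$, this gives $R_mg\in\Sigma^{m-s}$, continuously in $g$. Differentiating $j>m$ times removes the polynomials and yields the stated identity. ∎
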